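\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{defn*}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ev}{\mathrm{ev}}

\title[Nilsequences along spheres]{Equidistribution for nilsequences along spheres over finite fields: the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

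\begin{document}

\begin{abstract}
Let $\Omega\subseteq\Z^d$ be the preimage of a sphere in $\F_p^d$. For $d\ge s+13$, Sun proved that a rational polynomial sequence on a nilmanifold of degree $s$ is equidistributed along $\Omega$ unless some horizontal character of it is constant on $\Omega$. He asked for the optimal dimension. We prove this dichotomy for all polynomial sequences of all degrees, on every sphere with $d\ge3$ and on every circle of nonzero radius. Both ranges are sharp. All bounds are polynomial, except that for circles with $p\equiv3\pmod 4$ our lower bound on $p$ is not explicit. We also prove a version for averages over a single period.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nilsequences along spheres}
Many arguments in higher order Fourier analysis depend on how a polynomial orbit is distributed on a nilmanifold. For averages over $\Z^d$, Leibman \cite{Lei} and, quantitatively, Green and Tao \cite{GT12,GT14} showed that horizontal characters are the only obstruction to equidistribution. Sun \cite{SunA} extended this to averages over a sphere modulo a prime. His theorem is an input to the spherical Gowers inverse theorem \cite{SunC} and to the geometric Ramsey conjecture over finite fields \cite{SunD}.

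\subsection{Equidistribution for spherical averages on nilmanifolds}
Our terminology is that of \cite{GT12,SunA}.

\begin{defn*}[Nilmanifolds]
Let $G$ be a connected, simply connected nilpotent Lie group of dimension $m$, and let $\Gamma$ be a lattice. We call $G/\Gamma$ an \emph{$(m,s,\delta)$-nilmanifold} if it carries a filtration $G_\N$ of degree at most $s$ and an adapted $\delta^{-1}$-rational Mal'cev basis. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. Its complexity $\|\eta\|$ is the $\ell^1$ norm of its coefficients in Mal'cev coordinates. The polynomial sequences for $G_\N$ form the group $\poly(\Z^d\to G_\N)$.
\end{defn*}

\begin{defn*}[Equidistribution]
Let $\Omega\subseteq\Z^d$. The sequence $(g(n)\Gamma)_{n\in\Omega}$ is \emph{$\delta$-equidistributed} if every Lipschitz function $F$ on $G/\Gamma$ satisfies
$$\limsup_{N\to\infty}\Bigl|\E_{n\in\Omega\cap[N]^d}F(g(n)\Gamma)-\int_{G/\Gamma}F\Bigr|\le\delta\|F\|_{\Lip}.$$
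The same term is used for finite sequences and for probability measures.
\end{defn*}

Theorem 1.1 of \cite{SunA} treats rational $g$ and $d\ge s+13$, and Question 12.1 there asks for the best lower bound on $d$. We know of no earlier improvement. The following theorem answers the question and removes the rationality hypothesis.

\begin{thm}[Equidistribution along spheres and circles]\label{main}
For all $d\ge2$ and $m,s\ge1$ there is $A=A(d,m,s)$ with the following property. Let $0<\delta<1/2$, let $p>\delta^{-A}$ be a prime, let $r\in\Z$, and put
$$\Omega=\{n\in\Z^d\colon n\cdot n\equiv r\bmod p\}.$$
If $d=2$, assume that $p\nmid r$. If $d=2$ and $p\equiv3\pmod4$, assume also that $p$ exceeds a certain constant $p_0(\delta,m,s)$.

Let $G/\Gamma$ be an $(m,s,\delta)$-nilmanifold and $g\in\poly(\Z^d\to G_\N)$. Then either $(g(n)\Gamma)_{n\in\Omega}$ is $\delta$-equidistributed, or there is a horizontal character $\eta$ with $0<\|\eta\|\le\delta^{-A}$ such that $\eta\circ g\bmod\Z$ is constant on $\Omega$.
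\end{thm}

\begin{rem}[Sharpness]
Take $G/\Gamma=\R/\Z$. For $d=r=1$, let $g(n)=n/p$. For $d=2$, $r=0$ and $p\equiv1\pmod4$, let $g(n)=(n_1-\lambda n_2)/p$, where $\lambda^2\equiv-1\bmod p$. The mean of $e^{2\pi ig}$ on $\Omega$ is $\cos(2\pi/p)$ in the first example and $(p-1)/(2p-1)$ in the second. In both, $kg\bmod\Z$ is constant on $\Omega$ only if $p\mid k$.

So the optimal range is $d\ge3$ if all radii are allowed, and $d\ge2$ for nonzero radius. In the remaining planar case, $p\mid r$ and $p\equiv3\pmod4$, we have $\Omega=p\Z^2$ and the Green--Tao theorem applies directly.
\end{rem}

We prove two further statements. Theorem \ref{rank3} covers quadrics in affine subspaces, and lowers the rank $s+13$ in \cite[Theorem 5.1]{SunA} to $3$. Theorem \ref{finite} covers the finite sets $\Omega\cap[N]^d$, where $N$ is any power of $p$. With $N=p$ it applies to arbitrary nilsequences on the $p-1$ points of a modular hyperbola.

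The case $d\ge3$ is short, because the sphere has a nearly uniform polynomial parametrization. The main work is the case $d=2$. A circle contains no polynomial curve, and it meets a translate of itself in at most two points, so the van der Corput method of \cite{GT12,SunA} is not available. We use the rotations of the circle instead.

Several ideas come from earlier work. The reduction to periodic sequences is a multidimensional form of a construction of Manners \cite{Man}. That invariance under a multiplicative semigroup of polynomial growth forces rigidity was shown on $\R/\Z$ by Einsiedler and Fish \cite{EF}. Our use of the Green--Tao theorem to bound multiple correlations of automorphisms follows Gorodnik and Spatzier \cite{GS} and B\'enard and Varj\'u \cite{BV}. For $p\equiv3\pmod4$ we use a measure rigidity theorem of Wang \cite{Wang}, and this is why $p_0$ is not explicit. See \cite{ELS} for a related use of torus symmetries of rational points.

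\subsection{Organization of the paper}
Sections \ref{s:nil} and \ref{s:quad} contain background on nilmanifolds and quadratic forms, together with the proof of Theorem \ref{main} for $d\ge3$. In Section \ref{s:main} we state the finite theorem and deduce Theorem \ref{main} from it. Sections \ref{s:torus} and \ref{s:dich} study $p$-adic torus orbits on nilmanifolds. The finite theorem is proved in Section \ref{s:proof}, and Section \ref{s:open} lists open questions.

\subsection{Definitions and notations}
We write $[N]=\{0,\dots,N-1\}$ and $e(x)=e^{2\pi ix}$. Reduction modulo $p$ is denoted by $\iota$, and $\Z_p$ is the ring of $p$-adic integers. As in \cite{SunA}, a \emph{quadratic form} $M$ on $\F_p^d$ is a polynomial of degree at most two. Its \emph{rank} is that of its homogeneous quadratic part, and $V(M)$ is its zero set.

\section{Background material for nilmanifolds}\label{s:nil}

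\subsection{Polynomial sequences and invariant measures}
If $G_1\ne G$, then the first Mal'cev coordinate is a horizontal character which is constant along every polynomial sequence, and our theorems are trivial. So we assume that $G_1=G$.

The polynomial sequences are then the maps with $\log g(n)=\sum_\beta n^\beta v_\beta$, where $v_\beta\in\log G_{|\beta|}$. In particular they extend to $\R^d$. Any map whose logarithm is a polynomial of degree at most $D$ is a polynomial sequence for the filtration $(G_{\lceil i/D\rceil})_i$, to which the same Mal'cev basis is adapted.

\begin{thm}[Leibman, Green--Tao]\label{GT}
Let $G/\Gamma$ be an $(m,s,\delta)$-nilmanifold with $0<\delta<1/2$. Let $g\colon\Z^t\to G$ be such that $\log g$ is a polynomial of degree at most $D$.
\begin{enumerate}[(i)]
\item Along every F{\o}lner sequence in $\Z^t$, the points $g(n)\Gamma$ have the same limiting distribution. We call it the \emph{law} of $g$.
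\item If this law is not $\delta$-equidistributed, then $\eta\circ g\bmod\Z$ is constant for some horizontal character with $0<\|\eta\|\le\delta^{-O_{m,s,t,D}(1)}$.
\end{enumerate}
\end{thm}

Part (i) is in \cite{Lei}. It allows us to compute the law by averaging over one group of variables at a time. Part (ii) is the equal sides case of \cite[Theorem 8.6]{GT12}, as corrected in \cite{GT14}, with the side tending to infinity.

Call $x\in G$ \emph{generic} if no nontrivial horizontal character takes an integer value at $x$. Almost every $x$ is generic, and by (ii) the law of $n\mapsto x^n$ is then the Haar measure.

\begin{thm}[{Wang \cite[Theorem 1.1]{Wang}}]\label{wang}
Let $\Z^k$ act on a nilmanifold $X$ by automorphisms. Let $\mu$ be an ergodic invariant probability measure other than the Haar measure. Then there is a subgroup $\Sigma'$ of finite index with the following property. For every $\Sigma'$-ergodic component $\mu'$ of $\mu$, there is a nontrivial algebraic factor $\dot X$ of the $\Sigma'$-action such that either the image of $\mu'$ in $\dot X$ has zero entropy for every element of $\Sigma'$, or the action on $\dot X$ is virtually cyclic.
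\end{thm}

Here an algebraic factor is the quotient by an invariant, connected, normal rational subgroup.

\subsection{Moderate objects}\label{s:mod}
In Sections \ref{s:torus}--\ref{s:proof} we work with a sequence of counterexamples, indexed by $\nu\in\N$. All objects may depend on $\nu$, including $p$ and $\delta\in(0,1/2)$. Statements are understood to hold for a set of $\nu$ in a fixed nonprincipal ultrafilter, and $O(1)$ means bounded independently of $\nu$.

A quantity is \emph{moderate} if it is at most $\delta^{-O(1)}$. It is \emph{negligible} if it is at most $\delta^B$ for every fixed $B$. \emph{We always assume that $1/p$ is negligible.} A negligible bound that holds for each member of a family holds uniformly, since we can choose the worst member for each $\nu$. If $\delta$ does not depend on $\nu$, then negligible means tending to zero, and rational data of moderate height do not depend on $\nu$.

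A \emph{moderate group} $G$ is a connected, simply connected nilpotent Lie group of dimension $m=O(1)$, with an identification $\log G=\R^m$ for which the structure constants are rationals of moderate height. Homomorphisms, connected subgroups and gradings are \emph{moderate} if they are defined by rational matrices of moderate height. A subgroup $\Gamma$ is a \emph{moderate lattice} if $q\Z^m\subseteq\log\Gamma\subseteq q^{-1}\Z^m$ for a moderate integer $q$.

We use the following facts from \cite[Appendix A]{GT12} without comment. A lattice with a moderate Mal'cev basis is moderate, and conversely. Passing to moderate subgroups and quotients, changing the basis, and translating by elements of moderate size all cost only moderate factors in complexities and Lipschitz norms. Every $x\in G$ can be written as $\{x\}[x]$, with $\{x\}$ of moderate size and $[x]\in\Gamma$.

A measure is \emph{equidistributed} on a sub-nilmanifold if it agrees with the Haar measure of that sub-nilmanifold, up to a negligible error, on every function of moderate Lipschitz norm.

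\subsection{$p$-adic points}
Let $\Gamma$ be a moderate lattice in $G$. For a prime $\ell$, let $\Gamma_\ell$ be its closure in $G(\Q_\ell)$. Since $p$ exceeds every moderate number, $\Gamma_p$ is the open subgroup $G(\Z_p)=\exp(\Z_p^m)$, whatever $\Gamma$ is.

Let $\Gamma[1/p]$ be the group of elements of $G(\Q)$ that lie in $\Gamma_\ell$ for all $\ell\ne p$. These are the elements with Mal'cev coordinates in $\Z[1/p]$. Hence $\Gamma[1/p]$ is dense in $G(\Q_p)$ and meets $G(\Z_p)$ in $\Gamma$. For $x\in G(\Q_p)$ we can therefore define
$$\langle x\rangle_\Gamma=\gamma\Gamma\in G/\Gamma,\qquad\text{where }\gamma\in\Gamma[1/p]\cap xG(\Z_p).$$
For $G/\Gamma=\R/\Z$ this is the $p$-adic fractional part. Let $\epsilon\in\Gamma[1/p]$ and $u\in G(\Z_p)$, and let $\pi$ be a moderate homomorphism with $\pi(\Gamma)\subseteq\Gamma'$. Then
\begin{equation}\label{frac}
\langle\epsilon xu\rangle_\Gamma=\epsilon\langle x\rangle_\Gamma,\qquad \pi(\langle x\rangle_\Gamma)=\langle\pi(x)\rangle_{\Gamma'}.
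\end{equation}

\section{Background material for quadratic forms}\label{s:quad}

In this section $p$ is odd and $W=V(M)\cap(V+c)$. Here $V+c$ is an affine subspace of $\F_p^d$ on which the quadratic form $M$ has rank at least $3$.

\begin{lem}[Polynomial parametrization]\label{param}
There is a polynomial map $\Phi\colon\F_p^l\to W$ of absolutely bounded degree, with $l\le3d$, such that the following hold.
\begin{enumerate}[(i)]
\item The image of the uniform measure under $\Phi$ is within $O(1/p)$ of the uniform measure on $W$ in total variation.
\item Let $P$ be a real polynomial of degree at most $D$, where $p>4D+4$. If $P$ is integer valued on $\iota^{-1}(\Phi(\F_p^l))$, then it is integer valued on $\iota^{-1}(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
A nondegenerate ternary form over $\F_p$ is isotropic. So in suitable affine coordinates on $V+c$ we have $W=\{(x,y,v)\colon xy=h(v)\}$, where $v\in\F_p^k$ and $h$ has degree exactly two. For $t\in\F_p^k$, consider the classical automorphism
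$$\varphi_t(x,y,v)=\Bigl(x,\ y+\frac{h(v+xt)-h(v)}x,\ v+xt\Bigr)$$
of $W$. It is a polynomial in $(x,y,v,t)$. Define $\varphi'_t$ in the same way with $x$ and $y$ interchanged.

\textbf{Case 1: $h$ has a zero $v_0$.} Put $\Phi(x,t)=\varphi_t(x,0,v_0)$. This maps $\{x\ne0\}$ bijectively onto $W\cap\{x\ne0\}$. At most $2p^k$ points of $W$ have $x=0$, so (i) holds.

Each point $(0,y,v)\in W$ is the value at $\tau=0$ of a polynomial curve of degree at most two in $W$ on which $x$ vanishes at most twice. If $y=0$, take $(\tau,0,v)$. If $y\ne0$, take $\varphi'_{\tau t}(0,y,v)$, where the quadratic part of $h$ does not vanish at $t$.

Given an integer point $n$ above $(0,y,v)$, lift this curve to an integer polynomial curve through $n$. Along it, $P$ is a polynomial of degree at most $2D$ which is integral outside two residue classes modulo $p$. It is thus integral at $2D+1$ consecutive integers, and hence at all integers. This proves (ii).

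\textbf{Case 2: $h$ has no zero.} A nondegenerate binary form represents every element of $\F_p$. So after an affine change of variables, $h(v)=av_1^2+b$ with $ab\ne0$. Also $xy\ne0$ on $W$. Put $\Phi(t,t',t'')=\varphi_{t''}\varphi'_{t'}\varphi_t(1,h(0),0)$.

For uniform $t,t',t''$, the $x$-coordinate of $\Phi$ is $h(v')/h(t)$, where $v'=t+h(t)t'$ is uniform and independent of $t$. The $v$-coordinate of $\Phi$ is uniform and independent of the $x$-coordinate. The equation $a\beta^2+b=x(a\alpha^2+b)$ has $p\pm1$ solutions $(\alpha,\beta)$ for $x\ne0,1$, and $2p-1$ solutions for $x=1$. So (i) holds, and (ii) holds because $\Phi$ is onto.
\end{proof}

\begin{thm}[Quadrics of rank at least three]\label{rank3}
Let $0<\delta<1/2$ and $p\gg_{d,s}\delta^{-1}$. Let $G/\Gamma$ be an $(m,s,\delta)$-nilmanifold and $g\in\poly(\Z^d\to G_\N)$. If $(g(n)\Gamma)_{n\in\iota^{-1}(W)}$ is not $\delta$-equidistributed, then $\eta\circ g\bmod\Z$ is constant on $\iota^{-1}(W)$ for some horizontal character with $0<\|\eta\|\le\delta^{-O_{d,m,s}(1)}$.
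\end{thm}

\begin{proof}
Lift $\Phi$ to a map $\tilde\Phi$ with integer coefficients, and put $g'(t,x)=g(\tilde\Phi(t)+px)$ on $\Z^{l+d}$. Let $\mu_w$ be the law of $g$ on the residue class $w\in\F_p^d$. The limiting distribution of $g$ on $\iota^{-1}(W)$ is $\E_{w\in W}\mu_w$, and the law of $g'$ is $\E_{t\in\F_p^l}\mu_{\Phi(t)}$. By Lemma \ref{param}(i), the latter is not $\delta/2$-equidistributed. Theorem \ref{GT} gives $\eta$ with $\eta\circ g'\bmod\Z$ constant, and Lemma \ref{param}(ii) finishes the proof.
\end{proof}

\section{The main equidistribution theorem}\label{s:main}

We consider three types of sets $\Omega\subseteq\Z^d$.
\begin{enumerate}[(I)]
\item $\Omega=\iota^{-1}(V(M))$, where $M$ has rank at least $3$.
\item $d=2$ and $\Omega=\{n\colon\lambda_1(n)\lambda_2(n)\equiv r\bmod p\}$, where $p\nmid r$ and the integer linear forms $\lambda_1,\lambda_2$ are independent modulo $p$.
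\item $d=2$ and $\Omega=\{n\colon n\cdot n\equiv r\bmod p\}$, where $p\nmid r$ and $p\equiv3\pmod4$.
\end{enumerate}

\begin{thm}[Equidistribution in finite boxes]\label{finite}
There are constants $A=A(d,m,s)$ and $K_0=K_0(\delta,m,s)$ for which the following holds. Let $0<\delta<1/2$. Put $K=\delta^{-A}$ for types (I) and (II), and $K=K_0$ for type (III). Let $p>K$, and let $N=p^k$ with $k\ge1$. Let $G/\Gamma$ be an $(m,s,\delta)$-nilmanifold and $g\in\poly(\Z^d\to G_\N)$.

Suppose that $(g(n)\Gamma)_{n\in\Omega\cap[N]^d}$ is not $\delta$-equidistributed. Then there are a horizontal character $\eta$ with $0<\|\eta\|\le\delta^{-A}$, and a real polynomial $\phi$ of degree at most $s+1$ with coefficients in $[-K,K]$, such that
$$\eta\circ g(n)\equiv\phi(n/N)\bmod\Z\qquad\text{for all }n\in\Omega.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Each sphere in Theorem \ref{main} has one of the three types, since $n_1^2+n_2^2$ factors modulo $p$ when $p\equiv1\pmod4$. By Theorem \ref{GT}(i), the averages over $\Omega\cap[N]^d$ converge. So if $(g(n)\Gamma)_{n\in\Omega}$ is not $\delta$-equidistributed, then Theorem \ref{finite} applies for all large $k$. The same $\eta$ occurs for infinitely many $k$, with polynomials $\phi_k$. For $n,n'\in\Omega$, the number $\eta\circ g(n)-\eta\circ g(n')$ is congruent modulo $\Z$ to $\phi_k(n/p^k)-\phi_k(n'/p^k)$, which tends to zero.
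\end{proof}

We outline the proof of Theorem \ref{finite}. After enlarging the nilmanifold, $g$ becomes $N$-periodic, and can be viewed as a polynomial map on a $p$-adic torus. After a second enlargement, multiplication by suitable algebraic numbers in the torus is realized by automorphisms of the group. Weil's bound gives equidistribution on the horizontal torus of a suitable subgroup, and invariance under the automorphisms lifts this to the whole sub-nilmanifold. The limiting measure is then homogeneous, and Theorem \ref{GT} applies to it.

\section{Torus orbits on nilmanifolds}\label{s:torus}

\subsection{Regular maps}
We use the conventions of Section \ref{s:mod}, in one of two settings.
\begin{itemize}
\item \emph{Split setting:} $\K=\Q_p$ and $U=\Z_p^\times$.
\item \emph{Inert setting:} $p\equiv3\pmod4$, $\delta$ does not depend on $\nu$, $\K=\Q_p(\sqrt{-1})$, and $U=\{w\in\K\colon w\bar w=1\}$.
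\end{itemize}
Let $Y=U\times\Z_p^l$, where $l=O(1)$, with its Haar probability measure. A \emph{monomial} is a function $\chi(w,x)=w^jx^\beta$ on $Y$, with $j\in\Z$ and $\beta\in\N^l$. Its degree is $|j|+|\beta|$. Distinct monomials are linearly independent.

A map $g\colon Y\to G(\Q_p)$ is \emph{regular} if $\log g=\sum_\chi\chi v_\chi$, where the monomials have degree $O(1)$ and $v_\chi\in\K^m$. No bound on the $v_\chi$ is assumed. By the Baker--Campbell--Hausdorff formula, the regular maps form a group.

\begin{thm}[Torus orbits are homogeneous]\label{core}
Let $\Gamma$ be a moderate lattice in a moderate group $G$, and let $g\colon Y\to G(\Q_p)$ be regular. There are a moderate connected subgroup $G'$ and an element $\epsilon\in G$ of moderate size such that $\langle g(y)\rangle_\Gamma$ lies in $\epsilon G'\Gamma/\Gamma$ for every $y\in Y$, and is equidistributed there.
\end{thm}

Call a regular function $P\colon Y\to\Q_p$ \emph{flat} if the coefficients of all its nonconstant monomials are $p$-adically integral.

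\begin{lem}\label{weil}
If $P$ is regular and not flat, then $\int_Ye(\langle P(y)\rangle_\Z)\,dy=O(p^{-1/2})$.
\end{lem}

\begin{proof}
Write $P=c+p^{-k}P_1$, where $c\in\Q_p$, $k\ge1$, and $P_1$ has integral coefficients and is nonconstant modulo $p$. Choose a variable on which $P_1\bmod p$ depends.

Let $k=1$, and fix the other variables. Outside a set of measure $O(1/p)$, we obtain a complete exponential sum of a nonconstant rational function of degree $O(1)$ over $\F_p$. (For the variable $w$ in the inert setting, substitute $w=(t+\sqrt{-1})/(t-\sqrt{-1})$.) Weil's bound \cite{Weil} applies.

Let $k\ge2$. Replace the chosen variable by $x_i+p^{k-1}z$ or by $w\exp(p^{k-1}\vartheta z)$, where $\vartheta=1$ in the split setting and $\vartheta=\sqrt{-1}$ in the inert setting. By Taylor's formula, the average over $z\in\Z_p$ is zero unless the corresponding derivative of $P_1$ vanishes modulo $p$. That happens on a set of measure $O(1/p)$.
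\end{proof}

\subsection{Symmetries}
We choose a group $\Sigma\le U\times(\Z_p^\times)^l$. It acts on $Y$ by multiplication and preserves the measure. In the split setting, $\Sigma$ consists of all tuples of positive rationals prime to $p$.

In the inert setting we use algebraic units. At least three of the numbers $2,3,5,6,10,15,30$ are squares in $\Q_p$. Let $D_1,D_2$ be two of them, and let $u_i$ be a fundamental unit of $\Q(\sqrt{D_i})\subseteq\Q_p$. Since $-1$ is not a square, one square root $\rho_i$ of $D_i$ is not a square in $\Q_p$. Conjugation in $\K$ therefore induces the nontrivial automorphism of the quartic field $E_i=\Q(\sqrt{\rho_i})$ over $\Q(\rho_i)$. These two fields have unit ranks $2$ and $1$. Hence $E_i$ contains a unit $t_i\in U$ of infinite order.

The only quadratic subfield of $E_i$ is $\Q(\sqrt{D_i})$, so $E_1\cap E_2=\Q$. Thus $t_1,t_2$ are multiplicatively independent, and so are $u_1,u_2$. Put
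$$\Sigma=\langle t_1,t_2\rangle\times\langle u_1,u_2\rangle^l\cong\Z^{2+2l}.$$
Then
\begin{equation}\label{ranktwo}
\chi(\Sigma)\text{ has rank at least two for every nonconstant monomial }\chi.
\end{equation}
We take the units from a fixed finite list. The field $E=E_1E_2$, with these marked elements, is then independent of $\nu$. In the split setting put $E=\Q$.

A \emph{$\Sigma$-group} is a moderate group $L$ with an action $\alpha$ of $\Sigma$ by rational automorphisms, of the following kind.
\begin{itemize}
\item In the split setting, $\log L$ has a moderate grading by monomials of degree $O(1)$, and $\alpha_\sigma$ is multiplication by $\chi(\sigma)$ on the piece indexed by $\chi$. Every moderate lattice is called \emph{admissible}.
\item In the inert setting, $\alpha$ is semisimple, is independent of $\nu$, and preserves a moderate lattice. The invariant moderate lattices are called \emph{admissible}.
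\end{itemize}
A regular map $g\colon Y\to L(\Q_p)$ is \emph{equivariant} if $g(\sigma y)=\alpha_\sigma g(y)$. Its coefficients then satisfy
\begin{equation}\label{eigen}
\alpha_\sigma v_\chi=\chi(\sigma)v_\chi.
\end{equation}
The map $g$ is \emph{unobstructed} if there is no nonzero moderate homomorphism $\eta\colon L\to\R$ for which $\eta\circ g$ is flat. In that case, by Lemma \ref{weil}, \eqref{frac} and Fourier expansion,
\begin{equation}\label{horiz}
\langle g(y)\rangle_\Lambda\text{ is equidistributed on the horizontal torus }L/[L,L]\Lambda
\end{equation}
for every moderate lattice $\Lambda$.

\begin{prop}[Leibman dichotomy for equivariant maps]\label{dich}
Let $L$ be a $\Sigma$-group, and let $g\colon Y\to L(\Q_p)$ be regular, equivariant and unobstructed. Then $\langle g(y)\rangle_\Lambda$ is equidistributed on $L/\Lambda$ for every admissible lattice $\Lambda$.
\end{prop}

This is proved in Section \ref{s:dich}. We first deduce Theorem \ref{core} from it.

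\subsection{Proof of Theorem \ref{core}}

\textbf{Step 1: an equivariant lift.} Let $D=O(1)$ bound the degrees of the monomials in $g$. Let $\mathcal F$ be the $\Q$-span of the functions $\lambda\circ\chi\colon\Sigma\to\Q$, where $\deg\chi\le D$ and $\lambda\colon E\to\Q$ is linear. It is finite dimensional and invariant under translations, and $\mathcal F\otimes\overline\Q$ is spanned by characters of $\Sigma$.

Let $\mathfrak g$ be the rational Lie algebra of $G$. Let $\mathfrak l$ be the Lie algebra of $\mathfrak g$-valued functions on $\Sigma$ generated by $\mathfrak g\otimes\mathcal F$. It is nilpotent of dimension $O(1)$. Let $L$ be the associated real group, with the action $(\alpha_\sigma f)(\sigma')=f(\sigma'\sigma)$. Let $\pi\colon L\to G$ be evaluation at $1\in\Sigma$.

In the split setting $\mathfrak l$ is graded by monomials, and we choose any moderate lattice $\Lambda$ with $\pi(\Lambda)\subseteq\Gamma$. In the inert setting put $\Lambda=\{f\in L\colon f(\Sigma)\subseteq\Gamma\}$. This is an invariant lattice. Indeed, finitely many evaluations separate the elements of $L$, and each function in $\mathcal F$ has bounded denominators because $\Sigma$ consists of units. In both settings $L$ is a $\Sigma$-group and $\Lambda$ is admissible.

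For $y\in Y$, the function $\sigma\mapsto\log g(\sigma y)=\sum_\chi\chi(\sigma)\chi(y)v_\chi$ lies in $\mathfrak l\otimes\K$ and takes values in $\mathfrak g\otimes\Q_p$. So it lies in $\mathfrak l\otimes\Q_p$, and its exponential is a point $\tilde g(y)\in L(\Q_p)$. The map $\tilde g$ is regular and equivariant, and $\pi\circ\tilde g=g$.

\textbf{Step 2: factorization.} Consider all factorizations $\tilde g(y)=\epsilon_0g'(y)\gamma(y)$ such that
\begin{itemize}
\item $\epsilon_0\in\Lambda[1/p]$ has moderate size, and $\gamma(y)\in L(\Z_p)$ for all $y$;
\item $g'$ is regular and equivariant, with values in $L'(\Q_p)$ for a moderate connected invariant subgroup $L'$.
\end{itemize}
Choose one with $\dim L'$ minimal. We claim that $g'$ is unobstructed in $L'$.

Suppose that $\eta\circ g'$ is flat, where $\eta\ne0$ is moderate. Let $L''$ be the common kernel of the maps $\eta\circ\alpha_\sigma$. In the split setting this is the common kernel of the homogeneous components of $\eta$. In both settings $L''$ is a moderate proper invariant subgroup containing $[L',L']$. By semisimplicity, $\log L''$ has a moderate invariant complement $\mathfrak v$ in $\log L'$.

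Let $P=\sum_\chi\chi v_\chi$ be the $\mathfrak v$-component of $\log g'$. By \eqref{eigen}, each $\eta\circ\alpha_\sigma\circ g'$ is flat, and so is the composition of $g'$ with each homogeneous component of $\eta$. Moderate integers are prime to $p$, so $v_\chi$ is integral for $\chi\ne1$. The constant term $v_1$ is defined over $\Q_p$ and is fixed by $\Sigma$.

Take a moderate rational basis of the fixed space $\mathfrak v^\Sigma$, scaled to lie in a lattice $q\Z^{\dim L}\subseteq\log\Lambda$. Replace the coordinates of $v_1$ in this basis by their $p$-adic fractional parts. This gives $v^*\in\mathfrak v^\Sigma$ of moderate size, with $\exp v^*\in\Lambda[1/p]$ and $v_1-v^*$ integral. The map
$$g''=\exp(-v^*)\,g'\,\exp(v^*-P)$$
is regular and equivariant, and takes values in $L''(\Q_p)$. Also $\exp(P-v^*)$ takes values in $L(\Z_p)$. This contradicts minimality and proves the claim.

By \eqref{frac}, we have $\langle g(y)\rangle_\Gamma=\pi(\epsilon_0)\,\pi(\langle g'(y)\rangle_{\Lambda\cap L'})$. Proposition \ref{dich} now gives the theorem, with $G'=\pi(L')$ and $\epsilon=\pi(\epsilon_0)$.\qed

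\section{Leibman dichotomy for equivariant maps}\label{s:dich}

\subsection{A counting lemma}
We use Vinogradov's mean value theorem \cite{BDG,Woo} in the following form. Let $u\ge D(D+1)/2$ and $I\subseteq\{1,\dots,D\}$. The system
\begin{equation}\label{vin}
a_1^i+\dots+a_u^i=a_{u+1}^i+\dots+a_{2u}^i\qquad(i\in I)
\end{equation}
has $O_{u,D,\varepsilon}(H^{2u-\sum_{i\in I}i+\varepsilon})$ solutions in integers $1\le a_n\le H$. The case of a proper subset $I$ follows from the full system by summing over the values of the omitted differences of power sums.

Fix $0\le j\le D$, where $D\ge1$, and put $k=D(D+1)$. Let $\kappa_n=1$ for $n\le k$ and $\kappa_n=-1$ for $k<n\le2k$. Let $H$ be large, let $\mathcal A$ be the set of primes in $[H/2,H]$, and put
$$\mathcal V=\Bigl\{\ba\in\mathcal A^{2k}\colon\sum_n\kappa_na_n^j=0\Bigr\}.$$

\begin{lem}\label{count}
Let $0<|i|\le D$ and $c\in\Z^{2k}\setminus\{0\}$. If $i=j$, assume that $c$ is not proportional to $\kappa$. Then the proportion of $\ba\in\mathcal V$ with $\sum_nc_na_n^i=0$ is $O_D(H^{-1/(4k)})$.
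\end{lem}

\begin{proof}
For $j=0$ the proportion is at most $1/|\mathcal A|$. Let $j>0$. By Cauchy--Schwarz, $|\mathcal V|\gg H^{2k-j-\varepsilon}$. So it suffices to show that the number $T$ of solutions of both equations is $O(H^{2k-j-1/(2k)+\varepsilon})$. Let $Q$ be a common denominator of the numbers $a^i$, $a\in\mathcal A$. Then
$$T=\int_{[0,1]^2}\prod_{n=1}^{2k}W_n,\qquad W_n(\theta,\theta')=\sum_{a\in\mathcal A}e(\kappa_n\theta a^j+c_n\theta'Qa^i).$$
By \eqref{vin}, $\|W_n\|_{2k}^{2k}\ll H^{2k-j+\varepsilon}$ for every $n$.

Suppose that $i\ne j$, and choose $n$ with $c_n\ne0$. Then $\|W_n\|_{2k}^{2k}$ counts solutions of \eqref{vin} in $\mathcal A$ with $u=k$ and the two exponents $i,j$. If $i>0$, their number is $O(H^{2k-j-1+\varepsilon})$. If $i<0$, comparing valuations at the primes in $\mathcal A$ shows that the two sides of \eqref{vin} are permutations of each other. The number is then at most $k!H^k\ll H^{2k-j-1}$. H\"older's inequality gives the required bound.

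Suppose that $i=j$, and choose $n,n'$ with $(\kappa_n,c_n)$ and $(\kappa_{n'},c_{n'})$ linearly independent. The associated endomorphism of $(\R/\Z)^2$ preserves measure. By \eqref{vin} with $u=k/2$, it follows that $\|W_nW_{n'}\|_k^k\ll H^{2k-2j+\varepsilon}$. H\"older's inequality gives $T\ll H^{2k-j-j/k+\varepsilon}$.
\end{proof}

\subsection{Proof of Proposition \ref{dich} in the split setting}
We use induction on $\dim L$. The abelian case is \eqref{horiz}. Otherwise, choose a moderate homogeneous one dimensional subgroup $Z$ in the last nontrivial term of the lower central series. Thus $Z$ is central and $Z\subseteq[L,L]$. The image of $g$ in $L/Z$ is unobstructed, so the proposition holds for it and for \emph{every} moderate lattice in $L/Z$.

Choose integers $b_0,\dots,b_l=O(1)$, and put $\sigma(a)=(a^{b_0},\dots,a^{b_l})$. Each monomial $\chi$ in the grading has a \emph{weight} $i$, defined by $\chi(\sigma(a))=a^i$. We choose the $b$'s so that nonconstant monomials have nonzero weight. Changing their signs if necessary, we may assume that the weight $j$ of $Z$ is nonnegative. Let $D=O(1)$ bound the absolute values of the weights, and write $T_a=\alpha_{\sigma(a)}$.

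The weight zero does not occur in $L/[L,L]$. For otherwise \eqref{eigen} would give a nonzero moderate $\eta$ with $\eta\circ g$ constant.

Suppose that equidistribution fails for $\Lambda$. Expand a test function along the circle $Z/(Z\cap\Lambda)$, as in \cite[Lemma 3.7]{GT12}. We obtain a function $F$ of moderate Lipschitz norm on which equidistribution fails, such that $|F|\le1$ and $F(zx)=e(\xi(z))F(x)$ for $z\in Z$. Here $\xi\colon Z\to\R$ is a homomorphism. By the induction hypothesis $\xi\ne0$, so $F$ has mean zero.

Put $f(y)=F(\langle g(y)\rangle_\Lambda)$. There is a moderate $R\ge2$ with $|\int_Yf|\ge1/R$ which also bounds $\|F\|_\Lip$ and the complexities of $L$, $\Lambda$ and the grading. Let $H=R^B$, where $B$ is a large constant to be chosen. Below, the exponents in $R^{O(1)}$ do not depend on $B$. Define $k,\kappa,\mathcal A,\mathcal V$ as before Lemma \ref{count}. Write $z^{(1)}=z$ and $z^{(-1)}=\bar z$.

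\textbf{Step 1: cancelling the central frequency.} Since $H$ is moderate, we have $\sigma(a)\in\Sigma$ for $a\in\mathcal A$. By H\"older's inequality and the invariance of the measure on $Y$,
$$\int_Y\Bigl|\sum_{a\in\mathcal A}f(\sigma(a)y)e(a^j\theta)\Bigr|^{2k}dy\ge R^{-2k}\Bigl|\sum_{a\in\mathcal A}e(a^j\theta)\Bigr|^{2k}.$$
Integrating over $\theta\in[0,1]$ gives
\begin{equation}\label{positive}
\E_{\ba\in\mathcal V}\int_Y\prod_nf(\sigma(a_n)y)^{(\kappa_n)}\,dy\ge R^{-2k}.
\end{equation}
For $\ba\in\mathcal V$, put
$$\Lambda_\ba=\bigcap_nT_{a_n}^{-1}\Lambda,\qquad F_\ba(x\Lambda_\ba)=\prod_nF(T_{a_n}(x)\Lambda)^{(\kappa_n)},\qquad I(\ba)=\int_{L/\Lambda_\ba}F_\ba.$$
The lattice $\Lambda_\ba$ and the Lipschitz norm of $F_\ba$ are moderate. By equivariance and \eqref{frac}, the integrand in \eqref{positive} equals $F_\ba(\langle g(y)\rangle_{\Lambda_\ba})$.

The function $F_\ba$ is $Z$-invariant, because $\sum\kappa_na_n^j=0$. By the induction hypothesis, the integral in \eqref{positive} is therefore $I(\ba)$ up to a negligible error. Hence
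\begin{equation}\label{many}
|I(\ba)|\ge R^{-2k}/4\quad\text{for a proportion at least }R^{-2k}/4\text{ of }\ba\in\mathcal V.
\end{equation}

\textbf{Step 2: a large $I(\ba)$ forces a second equation.} Let $\pi_j$ be the projection from $L$ to the weight $j$ part of $L/[L,L]$. Put
$$J=\Bigl\{(x_n)\in L^{2k}\colon\sum_n\kappa_n\pi_j(x_n)=0\Bigr\}.$$
This connected subgroup has complexity $R^{O(1)}$ and does not depend on $\ba$.

We have $[J,J]=[L,L]^{2k}$. To see this, take $x,x'\in L$ and distinct indices $n,n',n''$. The group $J$ contains an element supported on $\{n,n'\}$ whose $n$-th entry is $x$, and one supported on $\{n,n''\}$ whose $n$-th entry is $x'$. Their commutator is $[x,x']$ in the $n$-th place and trivial elsewhere.

In particular $Z^{2k}\subseteq J$. Thus $\mathbf F(x)=\prod_nF(x_n\Lambda)^{(\kappa_n)}$ has mean zero on $J/(J\cap\Lambda^{2k})$. Its Lipschitz norm is $R^{O(1)}$.

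For $\ba\in\mathcal V$, the rational subgroup $\Delta=\{(T_{a_n}x)_n\colon x\in L\}$ lies in $J$, and $I(\ba)$ is the mean of $\mathbf F$ on the sub-nilmanifold defined by $\Delta$. Suppose that $|I(\ba)|\ge R^{-2k}/4$. Apply Theorem \ref{GT} in $J$ to the powers of a generic element of $\Delta$. We obtain a nontrivial horizontal character $\eta$ of $J$, of complexity $R^{O(1)}$, which vanishes on $\Delta$.

Since $\eta$ vanishes on $[L,L]^{2k}$, it extends to a rational linear form $\sum_n\eta_n(x_n)$ on $(L/[L,L])^{2k}$ of height $R^{O(1)}$. Let $X$ run over a homogeneous basis of $L/[L,L]$. If $X$ has weight $i$ and $c_n=\eta_n(X)$, then $i\ne0$, and $\eta(\Delta)=0$ gives $\sum_nc_na_n^i=0$. Since $\eta$ is nontrivial on $J$, there is an $X$ for which $c\ne0$ and, if $i=j$, the vector $c$ is not proportional to $\kappa$.

After clearing denominators, there are $R^{O(1)}$ possibilities for $(i,c)$. Lemma \ref{count} and \eqref{many} give
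$$R^{-2k}/4\le R^{O(1)}H^{-1/(4k)}.$$
This is false when $B$ is large enough.\qed

\subsection{Proof of Proposition \ref{dich} in the inert setting}
Now $L$, $\Lambda$ and $\alpha$ do not depend on $\nu$. Let $\mu$ be the weak limit, along the ultrafilter, of the distributions of $\langle g(y)\rangle_\Lambda$. It suffices to show that $\mu$ is the Haar measure. By equivariance and \eqref{frac}, $\mu$ is $\Sigma$-invariant. By \eqref{horiz}, it projects to the Haar measure on the horizontal torus.

We claim that every eigencharacter of $\Sigma$ on $L/[L,L]$ has image of rank at least two. Let $V$ be a $\Q$-irreducible quotient of this representation. As $g$ is unobstructed, some coefficient $v_\chi$ with $\chi\ne1$ has nonzero image in $V\otimes\K$. By \eqref{eigen}, $\chi|_\Sigma$ is an eigencharacter of $V$. The others are its Galois conjugates, so the claim follows from \eqref{ranktwo}.

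Let $\Sigma'$ have finite index in $\Sigma$. By the claim, $\Sigma'$ acts ergodically on the horizontal torus. Moreover, its action on any nontrivial invariant quotient torus is not virtually cyclic. That action contains an automorphism with an eigenvalue which is not a root of unity. By Kronecker's theorem, such an automorphism has positive entropy for the Haar measure.

By ergodicity, almost every $\Sigma$-ergodic component $\mu_1$ of $\mu$ projects to the Haar measure on the horizontal torus. So do the finitely many $\Sigma'$-ergodic components of $\mu_1$. The horizontal torus of a nontrivial algebraic factor is a nontrivial quotient of the horizontal torus of $L/\Lambda$. So neither alternative in Theorem \ref{wang} can occur, and $\mu_1$ is the Haar measure. Hence so is $\mu$.\qed

\section{Proof of the main equidistribution theorem}\label{s:proof}

We now prove Theorem \ref{finite}. Let $A_0=A_0(d,m,s)$ be the exponent that Theorem \ref{GT} will supply in Section \ref{s:fibres}. If the theorem is false, there is a sequence of counterexamples of a single type, with $K=\delta^{-\nu}$ and with $\delta^{-A_0}$ as the bound for $\|\eta\|$. For type (III) we may take $\delta$ independent of $\nu$. Thus $1/p$ is negligible. It suffices to produce $\eta$ with $0<\|\eta\|\le\delta^{-A_0}$ and $\phi$ with moderate coefficients. We use the split setting for types (I) and (II), and the inert setting for type (III).

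\subsection{A regular parametrization}
Let $\overline\Omega$ be the closure of $\Omega$ in $\Z_p^d$. We define a regular map $\bn\colon Y\to\overline\Omega$ as follows.
\begin{enumerate}[(I)]
\item Put $\bn(w,t,x)=\tilde\Phi(t)+px$, where $\tilde\Phi$ lifts the map of Lemma \ref{param}.
\item Define $\bn(w,x)$ by $\lambda_1(\bn)=w$ and $\lambda_2(\bn)=r/w+px$.
\item Identify $\Z_p^2$ with $\Z_p[\sqrt{-1}]$, choose $n_0$ with $n_0\bar n_0=r$, and put $\bn(w,x)=(1+px)wn_0$.
\end{enumerate}
For types (II) and (III), $\bn$ is a measure preserving bijection. For (III) this holds because $U\times(1+p\Z_p)$ acts simply transitively on $\overline\Omega$ and preserves additive Haar measure. In all cases, the distribution of $\bn(y)\bmod N$ is within $O(1/p)$ of the uniform measure on $\Omega\cap[N]^d$.

Let $\Omega'$ be the set of integer points in the image of $\bn$. It equals $\Omega$ for types (II) and (III), and $\iota^{-1}(\operatorname{im}\Phi)$ for type (I).

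\subsection{Construction of a periodic sequence}
Let $\PP$ be the group of maps $f\colon\R^d\to G$ with $\log f(t)=\sum_\beta t^\beta v_\beta$ and $v_\beta\in\log G_{|\beta|}$. Let $\PP_\Gamma$ be the subgroup of those $f$ with $f(\Z^d)\subseteq\Gamma$. Put
$$G^*=\PP\rtimes\R^d,\qquad\Gamma^*=\PP_\Gamma\rtimes\Z^d.$$
Here $v\in\R^d$ is written $S_v$, and $S_vfS_{-v}=f(\cdot+v)$.

Give $t^\beta\log G_i$ the weight $2i-|\beta|$ for $i\ge\max(1,|\beta|)$, and give $\R^d$ the weight $1$. This defines a filtration of degree at most $2s$, so $G^*$ is nilpotent. It is a moderate group, and by interpolation $\Gamma^*$ is a moderate lattice. There is a well defined map
$$\ev\colon G^*/\Gamma^*\to G/\Gamma,\qquad\ev(fS_{-u}\Gamma^*)=f(u)\Gamma\qquad(f\in\PP,\ u\in[0,1)^d).$$

Let $h(t)=g(Nt)$, so that $h\in\PP$. Put $x(n)=hS_{-n/N}\Gamma^*$. This sequence is $N$-periodic, and
$$\ev(x(n))=g(n)\Gamma\qquad\text{for }n\in[N]^d.$$
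Write $h=\{h\}[h]$ with $[h]\in\PP_\Gamma$. The map $g^*(y)=[h]S_{-\bn(y)/N}\in G^*(\Q_p)$ is regular. For $n\in\Z^d$ we have $[h]S_{-n/N}\in\Gamma^*[1/p]$. Hence $\{h\}\langle g^*(y)\rangle_{\Gamma^*}=x(n)$ whenever $\bn(y)\equiv n\bmod N$.

By Theorem \ref{core}, there are a moderate connected subgroup $G'\le G^*$ and an element $\epsilon$ of moderate size such that, with $X'=\epsilon G'\Gamma^*/\Gamma^*$,
\begin{equation}\label{homog}
x(\Omega')\subseteq X',\quad\text{and}\quad(x(n))_{n\in\Omega\cap[N]^d}\text{ is equidistributed on }X'.
\end{equation}

The projection $G'\to\R^d$ is onto. Otherwise $\xi\cdot n/N$ would be constant modulo $\Z$ on $\Omega'$, for some nonzero moderate $\xi\in\Z^d$. Then $\iota(\Omega')$ would lie in a hyperplane of $\F_p^d$. But $\iota(\Omega')$ has $\gg p^{d-1}$ points. A hyperplane contains only $O(p^{d-2})$ of them, because the equation of $\Omega$ has no linear factor modulo $p$.

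Let $\PP'=G'\cap\PP$. Exponentiating a moderate linear section of $\log G'\to\R^d$ gives elements
$$\varsigma(v)=f_vS_{-v}\in G'\qquad(v\in\R^d).$$
Here $\log f_v(t)$ is a polynomial in $(v,t)$ of degree $O_s(1)$ with moderate coefficients. Multiplying $\epsilon$ on the right by some $\varsigma(v)$, we may assume that $\epsilon\in\PP$.

\subsection{Finding the horizontal character}\label{s:fibres}
By hypothesis, there is $F$ with $\|F\|_\Lip=1$ whose average along $\Omega\cap[N]^d$ differs from $\int F$ by more than $\delta$. Let $\rho\colon[0,1]^d\to[0,1]$ have moderate Lipschitz norm, vanish near the boundary, and have integral at least $1-\delta/10$. Then $\rho(u)\cdot F\circ\ev$ has moderate Lipschitz norm on $G^*/\Gamma^*$. The coordinate $u$ is uniformly distributed under the Haar measure $m_{X'}$. Applying \eqref{homog} to this function and to $\rho(u)$, we find that $\ev_*m_{X'}$ is not $\delta/2$-equidistributed.

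The space $G'/(G'\cap\Gamma^*)$ fibres over $\R^d/\Lambda_0$, for a subgroup $\Lambda_0$ of finite index in $\Z^d$. The fibres are the orbits of the normal subgroup $\PP'$. So $m_{X'}$ is the distribution of $\epsilon\varsigma(u+z)b\Gamma^*$, where $u\in[0,1)^d$, $z\in\Z^d/\Lambda_0$ and $b\in\PP'/(\PP'\cap\Gamma^*)$ are uniform. The conditional distribution given $(u,z)$ does not depend on the representative of $z$. Moreover,
$$\ev(\epsilon\varsigma(u+z)b\Gamma^*)=\epsilon(u)f_{u+z}(u)b(-z)\Gamma.$$

Let $b_0$ be generic in $\PP'$. Averaging first over $n$ and then over $z$, we see that $\ev_*m_{X'}$ is the average over $u$ of the laws of the sequences
$$q_u(z,n)=\epsilon(u)f_{u+z}(u)b_0(-z)^n,\qquad(z,n)\in\Z^{d+1}.$$
For some $u$, this law is not $\delta/2$-equidistributed. The polynomial $\log q_u$ has degree $O_s(1)$. Theorem \ref{GT} therefore gives a horizontal character $\eta$ of $G/\Gamma$, with $0<\|\eta\|\le\delta^{-A_0}$, such that $\eta\circ q_u\bmod\Z$ is constant.

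\subsection{Completion of the proof}
Varying $n$ shows that $\eta(b_0(-z))\in\Z$ for every $z\in\Z^d$. The map $b\mapsto\eta(b(-z))$ is a horizontal character of $\PP'$, and $b_0$ is generic, so this map is zero. As $z$ is arbitrary, the polynomial $\eta\circ b$ vanishes for every $b\in\PP'$.

Put $c_v=\eta\circ f_v$. Since $\varsigma(v)\varsigma(v')\in\varsigma(v+v')\PP'$, we have
$$c_{v+v'}(t)=c_v(t)+c_{v'}(t-v).$$
Let $\phi_0(v)=c_v(v)$. Taking $t=v+v'$ gives
$$c_v(t)=\phi_0(t)-\phi_0(t-v).$$
The polynomial $\phi_0$ has moderate coefficients, and $\phi_0(0)=0$. Its degree is at most $s+1$, because each $c_v$ has degree at most $s$. Now $\eta\circ q_u(z,0)=\eta(\epsilon(u))+\phi_0(u)-\phi_0(-z)$ is constant modulo $\Z$. Hence $\phi_0(\Z^d)\subseteq\Z$.

Finally, let $n\in\Omega'$. By \eqref{homog},
$$hS_{-n/N}=\epsilon\,\varsigma(v)\,b\,\gamma S_z$$
for some $b\in\PP'$, $\gamma\in\PP_\Gamma$ and $z\in\Z^d$, with $v=n/N+z$. Thus $h(t)=\epsilon(t)f_v(t)b(t-v)\gamma(t-v)$. Taking $t=n/N$ and applying $\eta$, we obtain
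$$\eta\circ g(n)\equiv\eta(\epsilon(n/N))+\phi_0(n/N)-\phi_0(-z)\equiv\phi(n/N)\bmod\Z,$$
where $\phi=\eta\circ\epsilon+\phi_0$ has moderate coefficients and degree at most $s+1$. For type (I), Lemma \ref{param}(ii) extends this congruence from $\Omega'$ to $\Omega$. This is the required contradiction, and Theorem \ref{finite} is proved.\qed

\section{Open questions}\label{s:open}

We have not obtained a polynomial lower bound for $p$ in one case of Theorem \ref{main}.

\begin{ques}
For $d=2$ and $p\equiv3\pmod4$, can one take $p_0(\delta,m,s)=\delta^{-O_{m,s}(1)}$?
\end{ques}

The proof in the split setting uses the abundance of additive relations among powers of small integers. We do not know a substitute for this among the rational points of the unit circle.

\begin{ques}
Does the dichotomy of Theorem \ref{main} hold, for large $p$, along every absolutely irreducible curve of bounded degree over $\F_p$?
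\end{ques}

Our method needs a parametrization by Laurent polynomials, so it does not apply to curves of positive genus.

\end{document}
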